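\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A Short Proof of the Maximum Principle for\\ Quasi-linear Reflected Backward SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the maximum principle of Fu, Horst and Qiu for quasi-linear reflected backward stochastic partial differential equations on an arbitrary domain. The reflecting measure is removed by first truncating the solution and then squaring it. This uses the It\^o formula for real semimartingales and the definition of capacity, but no theorem of parabolic potential theory. A single absorption argument then replaces De Giorgi's iteration and yields both forms of the maximum principle.
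\end{abstract}

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, with augmented natural filtration $(\mathcal F_t)$. Fix $T>0$ and a domain $\cO\subset\bR^n$, bounded or not. On $Q=[0,T]\times\cO$ we consider the reflected backward stochastic partial differential equation (RBSPDE)
\begin{equation}\label{eq:R}
\left\{
\begin{aligned}
-du&=\big[\partial_j(a^{ij}\partial_iu+\sigma^{jr}v^r)+f(t,x,u,\nabla u,v)+\nabla\cdot g(t,x,u,\nabla u,v)\big]\,dt\\
&\quad+\mu(dt,x)-v^r\,dW^r_t,\\
u(T)&=G,\qquad u\ge\xi,\qquad \int_Q(u-\xi)\,d\mu=0.
\end{aligned}\right.
\end{equation}
Repeated indices are summed. The obstacle $\xi$ is given. The unknowns are the random fields $u$, $v$ and the nonnegative random measure $\mu$.

Equations of this type describe optimal stopping problems with random coefficients. Qiu and Wei \cite{QW} proved their well-posedness by carrying Pierre's theory of parabolic potentials \cite{P79,P83} over to the backward stochastic setting.

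Uniform bounds for weak solutions are usually proved by iteration. Moser's scheme was used by Aronson and Serrin \cite{AS} for deterministic quasi-linear equations, by Denis, Matoussi and Stoica \cite{DMS} for forward SPDEs, and by Denis, Matoussi and Zhang \cite{DMZ} for forward SPDEs with an obstacle. Qiu and Tang \cite{QT} treated backward SPDEs on bounded domains by De Giorgi's scheme. Fu, Horst and Qiu \cite[Theorem 4.1]{FHQ}, motivated by \cite{Q}, then obtained the maximum principle for \eqref{eq:R} on general domains. We know of no other proof of their theorem; the later variant without reflection in \cite[Appendix B]{EQW} appeals to their iteration.

The proof in \cite{FHQ} has two main components. One is an It\^o formula for $u^+$ in the presence of $\mu$. It is derived by splitting off the potential of $\mu$, approximating and dominating that potential by means of \cite[Corollary 3.5 and Proposition 3.9]{QW}, and applying the It\^o formula of \cite[Lemma 3.5]{QT} to the approximations. The other is De Giorgi's iteration, run in a different form for each of the two assertions of the theorem.

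In this paper we prove the full theorem without either component. The main observation is that an inequality suffices, and that it can be reached without identifying the contribution of $\mu$ to It\^o's formula. If $0\le S'\le1$, then $S(u)$ satisfies a differential inequality with the \emph{same} measure $\mu$. Choose $S$ bounded, and zero below an upper bound for the obstacle. Then $S(u)$ is bounded and vanishes $\mu$-a.e., and for such a function the measure disappears upon squaring. The resulting energy inequality compares any two levels of $u$, and the uniform bound follows by absorbing one weighted supremum. Beyond textbook facts on measures and Sobolev spaces, we use only the scalar It\^o formula, the stochastic Fubini theorem and the Gagliardo--Nirenberg inequality.

Several ingredients are borrowed. The comparison of two levels goes back to De Giorgi and Stampacchia \cite{S}. Its form in conditional norms is that of \cite{QT,FHQ}, and bounding the obstacle first follows \cite{FHQ}. Spatial mollification is a standard route to It\^o formulas, see \cite[Lemma 3.3]{QT}, and cut-offs for nonzero boundary values appear in \cite{DM}. Working with the equation for a truncation is familiar from renormalized solutions, and Lemma \ref{lem:mu} adapts the argument of Petitta, Ponce and Porretta \cite{PPP} that mollifications of a diffuse measure are equidiffuse. Absorbing a weighted supremum is a classical device for interior estimates \cite[proof of Theorem 9.11]{GT}; here it takes the place of Stampacchia's iteration lemma.

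Section 2 fixes the notation and the assumptions. Section 3 contains the energy inequality, and Section 4 the maximum principle. The two lemmas on mollification used in Section 3 are proved in the appendices. The existence result and the local estimates of \cite{FHQ} are not needed and are not revisited.

\section{Preliminaries and standing assumptions}

We write $\langle\cdot,\cdot\rangle$ for the integral of a product over $\cO$, $\|\cdot\|$ for the norm of $L^2(\cO)$, and $E_t=E[\,\cdot\,|\mathcal F_t]$. Random fields are predictable. For $1\le r<\infty$, the spaces $\cM^{0,r}$ and $\cV_2$ are defined by the norms
\[
\|u\|_{0,r}^r=\sup_{t\in[0,T]}\esssup_{\Omega}E_t\int_t^T\!\!\int_\cO|u|^r\,dx\,ds,
\qquad
\|u\|_{\cV_2}^2=\esssup_{\Omega\times[0,T]}\|u(t)\|^2+\|\nabla u\|_{0,2}^2 .
\]
The order of the two suprema in $\|u\|_{0,r}$ is immaterial, since the conditional expectation has a continuous version. These norms satisfy H\"older's inequality. The elements of $\cV_2$ with continuous paths in $L^2(\cO)$ form the space $\cV_{2,0}$.

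Let $q=2(n+2)/n$. The Gagliardo--Nirenberg inequality \cite{N} states that $\int_\cO|\varphi|^q\le C(n)\|\nabla\varphi\|^2\|\varphi\|^{4/n}$ for $\varphi\in H^1_0(\cO)$. Applying $E_t\int_t^T$ gives
\begin{equation}\label{eq:GN}
\|w\|_{0,q}\le C(n)\|w\|_{\cV_2}\qquad\text{for every $H^1_0(\cO)$-valued } w\in\cV_2 .
\end{equation}

The essential supremum over $\Omega\times Q$ is denoted by $\sup_Q$. Suprema over the parabolic boundary $\partial_pQ=(\{T\}\times\cO)\cup([0,T]\times\partial\cO)$ have their usual Sobolev meaning: for $u\in\cV_{2,0}$ and $K\ge0$,
\[
\sup_{\partial_pQ}u^+\le K\quad\Longleftrightarrow\quad u(T)\le K\text{ a.e., and }(u(t)-K)^+\in H_0^1(\cO)\text{ for a.e. }(\omega,t).
\]

Fix $p>n+2$, and put
\[
p_*=\frac{p(n+2)}{p+n+2},\qquad \theta=\frac{np}{np+2(p-n-2)}\in(0,1),
\]
\[
A_p(f,g)=\|f\|_{0,p_*}+\|g\|_{0,p},\qquad B_2(f,g)=\|f\|_{0,2}+\|g\|_{0,2}.
\]
The exponents are related by
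\begin{equation}\label{eq:exp}
\frac1p+\frac1{q\theta}=\frac12,\qquad \frac1q+\frac1{p_*}+\frac1{q\theta}=1 .
\end{equation}
We suppress the arguments $(\omega,t,x)$ of the coefficients, and set $f_0=f(0,0,0)$, $g_0=g(0,0,0)$.

\begin{assumption}
There are positive constants $L,\kappa,\beta,\lambda$ and $\varrho>1$ such that the following hold.
\begin{itemize}
\item[$(\cA_1)$] For all $(X,Y,Z)$ and $(X',Y',Z')$ in $\bR\times\bR^n\times\bR^m$,
\begin{align*}
|f(X,Y,Z)-f(X',Y',Z')|&\le L\big(|X-X'|+|Y-Y'|+|Z-Z'|\big),\\
|g(X,Y,Z)-g(X',Y',Z')|&\le L|X-X'|+\tfrac\kappa2|Y-Y'|+\sqrt\beta\,|Z-Z'|.
\end{align*}
\item[$(\cA_2)$] The fields $a$ and $\sigma$ are bounded, $(2a^{ij}-\varrho\sigma^{ir}\sigma^{jr})y^iy^j\ge\lambda|y|^2$ for $y\in\bR^n$, and $\lambda-\kappa>\varrho'\beta$, where $\varrho'=\varrho/(\varrho-1)$.
\item[$(\cA_3)$] $G\in L^\infty(\Omega,\mathcal F_T;L^2(\cO))$ is bounded, and $A_p(f_0,g_0)+B_2(f_0,g_0)<\infty$.
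\item[$(\cA_4)$] The obstacle $\xi$ is a.s.\ quasi-continuous, and $\xi\le\hat\xi$ a.e. Here $(\hat\xi,\hat v)\in\cV_{2,0}\times\cM^{0,2}$ is a weak solution of
\[
-d\hat\xi=\big[\partial_j(a^{ij}\partial_i\hat\xi+\sigma^{jr}\hat v^r)+\hat f+\nabla\cdot\hat g\big]\,dt-\hat v^r\,dW^r_t
\]
with bounded terminal value, and the fields $\hat f,\hat g$ satisfy $A_p(\hat f,\hat g)+B_2(\hat f,\hat g)<\infty$.
\end{itemize}
\end{assumption}

Each form of the maximum principle requires one more condition.
\begin{itemize}
\item[$(\cA_5)$] $\|g(X,0,0)-g(X',0,0)\|_{0,r}\le L|X-X'|$ for $X,X'\in\bR$ and $r\in\{2,p\}$.
\item[$(\cA_5')$] $g(X,0,0)=g_0$ for all $X\in\bR$, and $X\mapsto f(X,0,0)$ is non-increasing.
\end{itemize}

\section{Weak solutions and an energy inequality for RBSPDE \eqref{eq:R}}

Given $(u,v)\in\cV_{2,0}\times\cM^{0,2}$, we abbreviate
\begin{equation}\label{eq:Fh}
F^j=a^{ij}\partial_iu+\sigma^{jr}v^r+g^j(u,\nabla u,v),\qquad h=f(u,\nabla u,v).
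\end{equation}
Both fields lie in $L^2(\Omega\times Q)$. Quasi-continuity and stochastic regular measures are defined in Appendix \ref{app:B}.

\begin{definition}
A \emph{weak solution} of \eqref{eq:R} consists of $(u,v)\in\cV_{2,0}\times\cM^{0,2}$ and a stochastic regular measure $\mu$ with the following properties.
\begin{itemize}
\item[(1)] For each $\varphi\in C_0^\infty(\cO)$, a.s., for all $t\in[0,T]$,
\[
\langle u(t)-G,\varphi\rangle=\int_t^T\big(\langle h,\varphi\rangle-\langle F,\nabla\varphi\rangle\big)\,ds+\int_{[t,T]\times\cO}\varphi\,d\mu-\int_t^T\langle v,\varphi\rangle\,dW_s .
\]
\item[(2)] Almost surely, $u$ has a quasi-continuous version $\tilde u$, with $\tilde u\ge\xi$ a.e.\ and $\int_Q(\tilde u-\xi)\,d\mu=0$.
\end{itemize}
\end{definition}

The definition in \cite{FHQ} also admits time-dependent test functions, which we do not need. By (1), the measure $\mu$ charges no time slice, and $\int_{[0,t]\times\cO}\varphi\,d\mu$ is a continuous adapted process.

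We work with inequalities rather than equations. For general fields $U,F,h,Z$, the notation
\begin{equation}\label{eq:ineq}
-dU\le(\nabla\cdot F+h)\,dt+\mu-Z\,dW
\end{equation}
means that for each nonnegative $\varphi\in C_0^\infty(\cO)$, a.s., for all $s\le t$,
\[
\langle U(s)-U(t),\varphi\rangle\le\int_s^t\big(\langle h,\varphi\rangle-\langle F,\nabla\varphi\rangle\big)\,d\tau+\int_{[s,t]\times\cO}\varphi\,d\mu-\int_s^t\langle Z,\varphi\rangle\,dW_\tau .
\]
It is understood that $U$ has continuous paths in $L^2_{\rm loc}(\cO)$, and that $U,\nabla U,F,Z\in L^2$ and $h\in L^1$ on $\Omega\times[0,T]\times\cO'$ for each $\cO'\Subset\cO$.

To treat $u$, $-u$ and $\hat\xi$ together, we say that $(u,v)\in\cV_{2,0}\times\cM^{0,2}$ is a \emph{subsolution above} $K\ge0$ if $\sup_{\partial_pQ}u^+\le K$ and one of the following holds:
\begin{itemize}
\item[(a)] $(u,v,\mu)$ is a weak solution of \eqref{eq:R} for some $\mu$, and $\xi\le K$ a.e.;
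\item[(b)] $-du\le(\nabla\cdot F+h)\,dt-v\,dW$, with $F$ and $h$ given by \eqref{eq:Fh}. In this case we put $\mu=0$.
\end{itemize}

\begin{proposition}\label{prop:energy}
Let $(u,v)$ be a subsolution above $K$. Let $k(t)=le^{\gamma(T-t)}$ with $l\ge K$ and $\gamma\ge0$, and put $w=(u-k)^+$. Then for each $t\in[0,T]$, a.s.,
\begin{equation}\label{eq:energy}
\|w(t)\|^2\le E_t\int_t^T\!\!\int_{\{w>0\}}\big[2w(h-\gamma k)-2\nabla w\cdot F-|v|^2\big]\,dx\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\chi\in C_0^\infty(\bR)$ with $0\le\chi\le1=\chi(0)$. For $j\ge1$ define
\[
S(r)=\int_0^{r^+}\chi\Big(\frac{\log y}{j}\Big)\,dy,\qquad \Phi=S^2 .
\]
The function $S$ is smooth and bounded, with $0\le S\le r^+$, $0\le S'\le1$ and $|SS''|\le\sup|\chi'|/j$. Hence $\Phi,\Phi',\Phi''$ vanish for $r\le0$. For $r>0$ they tend to $r^2,2r,2$ as $j\to\infty$, and are dominated by a fixed multiple of these limits.

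\emph{Step 1: removing the measure.} In case (a), Lemma \ref{lem:mu} shows that $\xi\le\tilde u$ and $\xi\le K$ hold $\mu$-a.e. Since $\int_Q(\tilde u-\xi)\,d\mu=0$, we get $\tilde u=\xi\le K$, and thus $S(\tilde u-k)=0$, $\mu$-a.e.

In both cases $u-k$ satisfies \eqref{eq:ineq} with data $(F,h-\gamma k,v)$. Apply Lemma \ref{lem:ito}(1) to pass to $S(u-k)$, and then Lemma \ref{lem:ito}(2) to pass to its square. As $\Phi'=2SS'$ and $\Phi''=2SS''+2(S')^2$, the result is
\[
-d\Phi(w)\le\big[\nabla\cdot(\Phi'(w)F)+J\big]\,dt-\Phi'(w)v\,dW,
\]
where
\[
J=\Phi'(w)(h-\gamma k)-\Phi''(w)\big(\nabla w\cdot F+\tfrac12|v|^2\big).
\]
Because $w\le|u|$ and $kw\le u^2$, the field $J$ has a majorant in $L^1(\Omega\times Q)$ that does not depend on $j$. Since $w(T)=0$, we obtain for nonnegative $\varphi\in C_0^\infty(\cO)$
\begin{equation}\label{eq:local}
\langle\Phi(w(t)),\varphi\rangle\le E_t\int_t^T\big(\langle J,\varphi\rangle-\langle\Phi'(w)F,\nabla\varphi\rangle\big)\,ds .
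\end{equation}

\emph{Step 2: removing the test function.} As $\Phi'$ is bounded, \eqref{eq:local} extends by density to all $\varphi\in H_0^1(\cO)$ with $0\le\varphi\le1$. The deterministic function
\[
\bar w(x)=\Big(E\int_0^Tw(s,x)^2\,ds\Big)^{1/2}
\]
belongs to $H_0^1(\cO)$. Indeed, $w$ is a limit in $L^2(\Omega\times[0,T];H_0^1(\cO))$ of simple functions $w_i$ with values in $C_0^\infty(\cO)$. The corresponding $\bar w_i$ are Lipschitz with compact support and tend to $\bar w$ in $L^2$. They are bounded in $H^1_0$, since $|\nabla\bar w_i|^2\le E\int_0^T|\nabla w_i|^2\,ds$.

Take $\varphi=\min(\bar w/\delta,1)$ and let $\delta\downarrow0$. From $|\Phi'(w)|\le2w$ and the Cauchy--Schwarz inequality,
\[
E\int_Q|\Phi'(w)F\cdot\nabla\varphi|\le2\|F\|_{L^2(\Omega\times Q)}\|\bar w\nabla\varphi\|
\le2\|F\|_{L^2(\Omega\times Q)}\|1_{\{0<\bar w<\delta\}}\nabla\bar w\|\longrightarrow0 .
\]
Moreover $\varphi\uparrow1$ on $\{\bar w>0\}$. On $\{\bar w=0\}$ the field $J$ vanishes a.e., and so does $w(t)$, by continuity in time. Therefore $\int_\cO\Phi(w(t))\le E_t\int_t^T\int_\cO J$. Letting $j\to\infty$ gives \eqref{eq:energy} by dominated convergence.
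\end{proof}

\section{Maximum principle for RBSPDE}

In this section $c$ and $C$ denote positive constants depending only on $\lambda,\kappa,\beta,L,\varrho,T,p$ and $n$. The following is \cite[Theorem 4.1]{FHQ}.

\begin{theorem}\label{thm:main}
Assume $(\cA_1)$--$(\cA_4)$, and let $(u,v,\mu)$ be a weak solution of \eqref{eq:R}.
\begin{itemize}
\item[(1)] Under $(\cA_5)$,
\[
\sup_Qu^\pm\le C\Big(\sup_{\partial_pQ}u^\pm+\sup_{\partial_pQ}\hat\xi^\pm+A_p(f_0^\pm,g_0)+B_2(f_0^\pm,g_0)+A_p(\hat f^\pm,\hat g)+B_2(\hat f^\pm,\hat g)\Big).
\]
\item[(2)] Under $(\cA_5')$,
\[
\sup_Qu^\pm\le\sup_{\partial_pQ}u^\pm+\sup_{\partial_pQ}\hat\xi^\pm+C\Big(A_p(f_0^\pm,g_0)^\theta B_2(f_0^\pm,g_0)^{1-\theta}+A_p(\hat f^\pm,\hat g)^\theta B_2(\hat f^\pm,\hat g)^{1-\theta}\Big).
\]
\end{itemize}
\end{theorem}

All these estimates come from one lemma.

\begin{lemma}\label{lem:bound}
Let $(u,v)$ be a subsolution above $K$, and put $A=A_p(f_0^+,g_0)$ and $B=B_2(f_0^+,g_0)$. Then, a.e.,
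\[
u\le C(K+A+B)\quad\text{under }(\cA_5),\qquad u\le K+CA^\theta B^{1-\theta}\quad\text{under }(\cA_5').
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the boundary terms in question are finite. The pair $(\hat\xi,\hat v)$ falls under case (b), with coefficients $\hat f,\hat g$ that trivially satisfy $(\cA_1)$ and $(\cA_5')$. By Lemma \ref{lem:bound},
\[
\xi\le\hat\xi\le\hat K:=\sup_{\partial_pQ}\hat\xi^++CA_p(\hat f^+,\hat g)^\theta B_2(\hat f^+,\hat g)^{1-\theta}.
\]
Thus $(u,v)$ is a subsolution above $K=\max(\sup_{\partial_pQ}u^+,\hat K)$, and the lemma gives both estimates for $u^+$. For (1) we also use $x^\theta y^{1-\theta}\le x+y$.

Since $\mu\ge0$, the pair $(-u,-v)$ falls under case (b) with coefficients $-f(-X,-Y,-Z)$ and $-g(-X,-Y,-Z)$. These satisfy the same assumptions as $f$ and $g$. The lemma with $K=\sup_{\partial_pQ}u^-$ gives both estimates for $u^-$.
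\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Let $\gamma=L$ under $(\cA_5)$ and $\gamma=0$ under $(\cA_5')$. For $l\ge K$ put
\[
k_l(t)=le^{\gamma(T-t)},\qquad w_l=(u-k_l)^+,\qquad b_l=|g(k_l(t),0,0)|,\qquad \Psi(l)=\|w_l\|_{0,q}.
\]
Since $u\in\cV_2$, we have $w_l\in\cV_2$. So $\Psi$ is finite by \eqref{eq:GN}, and it is clearly non-increasing. Under either assumption,
\begin{equation}\label{eq:coef}
f(X,0,0)\le f_0^++\gamma X\quad(X\ge0),\qquad \|b_l\|_{0,r}\le\|g_0\|_{0,r}+\gamma e^{\gamma T}l\quad(r=2,p).
\end{equation}
Only the second bound under $(\cA_5)$ needs comment, because the level depends on time. For a partition $(X_i)$ of $[0,e^{\gamma T}l]$,
\[
\max_i|g(X_i,0,0)|\le|g_0|+\sum_i|g(X_i,0,0)-g(X_{i-1},0,0)| .
\]
The right side has norm at most $\|g_0\|_{0,r}+Le^{\gamma T}l$. Monotone convergence along dyadic partitions gives the bound.

\emph{Step 1: the energy estimate.} Write $w=w_l$. On $\{w>0\}$ we have $u=k_l+w$ and $\nabla u=\nabla w$. There, $(\cA_1)$, $(\cA_2)$ and \eqref{eq:coef} give
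\begin{align*}
h-\gamma k_l&\le f_0^++L(w+|\nabla w|+|v|),\\
-2\nabla w\cdot F&\le-\lambda|\nabla w|^2+\tfrac1\varrho|v|^2+2|\nabla w|\big(b_l+Lw+\tfrac\kappa2|\nabla w|+\sqrt\beta\,|v|\big).
\end{align*}
The quadratic form $(\lambda-\kappa)x^2-2\sqrt\beta\,xy+y^2/\varrho'$ is positive definite by $(\cA_2)$. By Young's inequality, the integrand in \eqref{eq:energy} is therefore at most $-c|\nabla w|^2+C(w^2+b_l^2)+2wf_0^+$. Hence
\[
\|w(t)\|^2+cE_t\int_t^T\|\nabla w\|^2\,ds\le CE_t\int_t^T\|w\|^2\,ds+C\big(\|b_l1_{\{w>0\}}\|_{0,2}^2+\|wf_0^+\|_{0,1}\big).
\]
Gronwall's inequality for the bounded function $t\mapsto\sup_{s\ge t}\esssup_\Omega\|w(s)\|^2$ yields
\begin{equation}\label{eq:V}
\|w_l\|_{\cV_2}^2\le C\big(\|b_l1_{\{w_l>0\}}\|_{0,2}^2+\|w_lf_0^+\|_{0,1}\big).
\end{equation}

\emph{Step 2: comparing two levels.} We estimate the right side of \eqref{eq:V} in two ways, each time using \eqref{eq:GN} and \eqref{eq:coef}. First, $\|w_lf_0^+\|_{0,1}\le\sqrt T\,B\|w_l\|_{\cV_2}$, which gives
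\begin{equation}\label{eq:base}
\Psi(K)\le C(B+\gamma K).
\end{equation}
Second, H\"older's inequality with the exponents \eqref{eq:exp} gives
\[
\|b_l1_{\{w_l>0\}}\|_{0,2}\le\|b_l\|_{0,p}\|1_{\{w_l>0\}}\|_{0,q}^{1/\theta},
\qquad
\|w_lf_0^+\|_{0,1}\le\Psi(l)\|f_0^+\|_{0,p_*}\|1_{\{w_l>0\}}\|_{0,q}^{1/\theta},
\]
so that $\Psi(l)\le C(A+\gamma l)\|1_{\{w_l>0\}}\|_{0,q}^{1/\theta}$. Apply this at the level $l+d$, where $d>0$. Since $1_{\{w_{l+d}>0\}}\le w_l/d$, we get
\begin{equation}\label{eq:levels}
d\,\Psi(l+d)^\theta\le C\big(A+\gamma(l+d)\big)^\theta\,\Psi(l).
\end{equation}

\emph{Step 3: absorption.} Suppose that $M>K$ and $\Psi(M)>0$. Then
\[
N=\sup_{K\le l<M}(M-l)\Psi(l)^{\theta-1}
\]
is positive and finite. Put $R=C(A+\gamma M)^\theta$, with $C$ as in \eqref{eq:levels}. For $K\le l<M$ and $d=(M-l)/2$, that inequality gives
\[
(M-l)\Psi(l)^{\theta-1}=2d^\theta\Big(\frac d{\Psi(l)}\Big)^{1-\theta}
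\le2R^{1-\theta}\big(d\,\Psi(l+d)^{\theta-1}\big)^\theta\le2R^{1-\theta}N^\theta .
\]
Taking the supremum over $l$, we find $N\le2^{1/(1-\theta)}R$. By \eqref{eq:base},
\[
M-K\le N\Psi(K)^{1-\theta}\le C(A+\gamma M)^\theta(B+\gamma K)^{1-\theta}.
\]
If $\gamma=0$, this reads $M\le K+CA^\theta B^{1-\theta}$. If $\gamma=L$, Young's inequality gives $M\le C(K+A+B)$. For every $M$ above these bounds we must therefore have $\Psi(M)=0$, and so $u\le Me^{\gamma T}$ a.e.
\end{proof}

\begin{remark}
The proof shows slightly more than is stated. The two boundary terms in the bound for $u^+$ can be replaced by their maximum, and the obstacle terms can be dropped from the bound for $u^-$. Case (b) of Lemma \ref{lem:bound} is the maximum principle for equations without reflection.
\end{remark}

\appendix

\section{An It\^o inequality}\label{app:A}

Here $\mu$ is either zero or the measure of a weak solution.

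\begin{lemma}\label{lem:ito}
Let $U$ satisfy \eqref{eq:ineq} and take its values in a closed interval $I$. Let $S\in C^2(\bR)$ be such that, on $I$, $0\le S'\le1$ and $S''$ is bounded.
\begin{itemize}
\item[(1)] With the same measure $\mu$,
\begin{equation}\label{eq:chain}
-dS(U)\le\Big[\nabla\cdot\big(S'(U)F\big)+S'(U)h-S''(U)\big(\nabla U\cdot F+\tfrac12|Z|^2\big)\Big]dt+\mu-S'(U)Z\,dW .
\end{equation}
\item[(2)] Let $I=[0,N]$ and $S(r)=r^2/(2N)$. Assume that $\mu=0$, or that a.s.\ $U$ has a quasi-continuous version which vanishes $\mu$-a.e. Then \eqref{eq:chain} holds without the term $\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a nonnegative $\varphi\in C_0^\infty(\cO)$. All terms are continuous in time, so it suffices to consider fixed times $0<s<t<T$. A subscript $\eps$ denotes convolution in $x$ with an even mollifier $\zeta_\eps\ge0$ supported in the ball of radius $\eps$.

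For small $\eps$ and $x\in\operatorname{supp}\varphi$, test \eqref{eq:ineq} with $\zeta_\eps(x-\cdot)$. The difference of the two sides is the increment of a continuous non-decreasing adapted process. Thus $U_\eps(\cdot,x)$ is a continuous real semimartingale. Apply It\^o's formula to $S(U_\eps(\cdot,x))$, and discard the contribution of that process, as we may because $S'\ge0$. Integrating against $\varphi(x)\,dx$, by the stochastic Fubini theorem, we obtain
\begin{align*}
\langle S(U_\eps(s))-S(U_\eps(t)),\varphi\rangle
&\le\int_s^t\Big[\big\langle S'(U_\eps)h_\eps-\tfrac12S''(U_\eps)|Z_\eps|^2,\varphi\big\rangle-\big\langle F_\eps,\nabla(\varphi S'(U_\eps))\big\rangle\Big]d\tau\\
&\quad+R_\eps-\int_s^t\langle S'(U_\eps)Z_\eps,\varphi\rangle\,dW_\tau ,
\end{align*}
where
\[
R_\eps=\int_{[s,t]\times\cO}\big(\varphi S'(U_\eps)\big)_\eps\,d\mu .
\]
Let $\eps\to0$. On $\Omega\times[0,T]\times\operatorname{supp}\varphi$, the fields $\nabla U_\eps,F_\eps,Z_\eps$ converge in $L^2$, the field $h_\eps$ converges in $L^1$, and $S'(U_\eps),S''(U_\eps)$ converge boundedly in measure. So every term except $R_\eps$ converges in probability to its counterpart in \eqref{eq:chain}.

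(1) Since $S'\le1$, we have $R_\eps\le\int_{[s,t]\times\cO}\varphi_\eps\,d\mu\to\int_{[s,t]\times\cO}\varphi\,d\mu$.

(2) If $\mu=0$ there is nothing more to prove. Otherwise fix $\omega$, and let $D$ be the product of $[s,t]$ and a compact neighbourhood of $\operatorname{supp}\varphi$ in $\cO$. Then
\[
R_\eps\le N^{-1}\sup\varphi\int_D(U_\eps)_\eps\,d\mu .
\]
The function $(U_\eps)_\eps$ is continuous in $(t,x)$. On $D$ it therefore differs by at most $\eps$ from the space-time convolution $U*\eta_\eps$, where $\eta_\eps$ is the product of $\zeta_\eps*\zeta_\eps$ and a mollifier in time of sufficiently small width, at most $\eps$. As $U$ is bounded, Lemma \ref{lem:mu} gives $\int_DU*\eta_\eps\,d\mu\to0$. Hence $R_\eps\to0$.
\end{proof}

\section{Stochastic regular measures and mollification}\label{app:B}

We use the definitions of \cite{QW,FHQ}. Let $\cW$ be the space of $\psi\in L^2(0,T;H_0^1(\cO))$ with $\partial_t\psi\in L^2(0,T;H^{-1}(\cO))$, with its natural Hilbert norm. The capacity of an open set $\Gamma\subset[0,T)\times\cO$ is
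\[
\operatorname{cap}(\Gamma)=\inf\{\|\psi\|_\cW^2:\ \psi\in\cW,\ \psi\ge1_\Gamma\text{ a.e.}\}.
\]
A function is \emph{quasi-continuous} if there are open sets $\Gamma$ of arbitrarily small capacity such that its restriction to the complement of $\Gamma$ is continuous.

A \emph{stochastic regular measure} is a nonnegative random Radon measure on $[0,T)\times\cO$ of the form $\mu=\partial_tz-\Delta z$. Here $z\in L^2\big(\Omega;L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1)\big)$ is adapted and a.s.\ quasi-continuous, with $z(0)=0$. We need only one immediate consequence: for a.e.\ $\omega$ there is $c_0<\infty$ such that
\begin{equation}\label{eq:reg}
\int\psi\,d\mu=\int_0^T\big(\langle\nabla\psi,\nabla z\rangle-\langle\partial_t\psi,z\rangle\big)\,dt\le c_0\|\psi\|_\cW,\qquad \psi\in C_0^\infty((0,T)\times\cO).
\end{equation}
The next lemma is deterministic.

\begin{lemma}\label{lem:mu}
Let $\mu$ satisfy \eqref{eq:reg}, and let $\phi$ be bounded and quasi-continuous. For each compact $D\subset(0,T)\times\cO$,
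\[
\int_D|\phi*\eta-\phi|\,d\mu\longrightarrow0
\]
as the support of the smooth probability density $\eta$ on $\bR^{1+n}$ shrinks to the origin. Consequently, an inequality $\phi_1\le\phi_2$ between quasi-continuous functions that holds a.e.\ also holds $\mu$-a.e.\ on $(0,T)\times\cO$.
\end{lemma}

\begin{proof}
Assume $|\phi|\le1$, and let $\delta>0$. Choose an open set $\Gamma$ off which $\phi$ is continuous, and $\psi\ge1_\Gamma$ with $\|\psi\|_\cW\le\delta$. By Tietze's theorem there is a continuous $\phi_0$ with $|\phi-\phi_0|\le2\cdot1_\Gamma$.

Fix $\chi\in C_0^\infty((0,T)\times\cO)$ with $\chi\ge1_D$. For small $y\in\bR^{1+n}$, the maps $\psi\mapsto\chi\,\psi(\cdot-y)$ are uniformly bounded on $\cW$, by the product rule and duality. Averaging over $y$ and using \eqref{eq:reg}, we get
\[
\int_D1_\Gamma*\eta\,d\mu\le\int\chi\,(\psi*\eta)\,d\mu\le c_1\delta ,
\]
where $c_1$ is independent of $\eta$ and $\delta$. As $\Gamma$ is open, $1_\Gamma*\eta\to1$ on $\Gamma\cap D$, and Fatou's lemma gives $\mu(\Gamma\cap D)\le c_1\delta$. Therefore
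\[
\int_D|\phi*\eta-\phi|\,d\mu\le\int_D|\phi_0*\eta-\phi_0|\,d\mu+4c_1\delta .
\]
The last integral tends to zero by uniform continuity, and $\delta$ is arbitrary. The second assertion follows by taking $\phi=\min\big((\phi_1-\phi_2)^+,1\big)$, for which $\phi*\eta=0$.
\end{proof}

\end{document}
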